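\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CN}{\mathbb{C}^{n+1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
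\newcommand{\KM}{\mathsf{V}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}

\title[Higher Multiplier Ideals and Alexander Modules]{Higher Multiplier Ideals and Alexander Modules of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polynomial $f:\CN\to\C$ transversal at infinity, Liu identified the Alexander modules of $\CN\setminus f^{-1}(0)$ in degrees below $n$ with cohomology groups of nearby cycles, and showed that the module in degree $n$ is a quotient of such a group. We compute all of these modules, including the one in degree $n$, for an arbitrary polynomial. They are given by the cohomology of the higher multiplier ideals of $f$, suitably extended to projective space, and the logarithm of the monodromy is multiplication by $f$. We also determine the kernel of Liu's surjection and, in the transversal case, every graded piece of the Hodge filtration. As a consequence, the superabundance formula for the Alexander polynomial of a plane curve extends to arbitrary isolated singularities in every dimension.
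\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial $f:\CN\to\C$ of degree $d\geq 1$, where $n\geq 1$, with zero set $F_0$ and complement $\U$. Let $\widetilde f$ be its homogenization, let $V$ be the divisor of $\widetilde f$ in $\PP=\mathbb{CP}^{n+1}$, and let $H=\{x_0=0\}$ be the hyperplane at infinity. Put $\ee(w)=\exp(2\pi\sqrt{-1}\,w)$. The infinite cyclic cover
\[
\U^c=\{(x,w)\in\U\times\C : f(x)=\ee(w)\}
\]
has the deck transformation $t(x,w)=(x,w+1)$. Its rational homology groups $H_i(\U^c)$ are finitely generated modules over $\Gamma=\Q[t,t^{-1}]$, the \emph{Alexander modules} of $\U$. They are free for $i=n+1$ and zero for $i>n+1$, so the problem is to find them for $i\leq n$.

One calls $f$ \emph{transversal at infinity} if it is reduced and $H$ is transversal to the strata of a Whitney stratification of $V$. For such $f$, Maxim \cite{Ma} showed that $t^d-1$ annihilates $H_i(\U^c)$ for $i\leq n$, and Dimca and Libgober \cite{DL} gave these modules a mixed Hodge structure (MHS). Liu (\cite{Liu}, Theorem 1.1) related them to the Sabbah specialization complex $\psi^S_f\Q$, a form of the nearby cycles of $f$. Still assuming transversality, he proved that a natural map
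\begin{equation}\label{liu}
H_c^{2n+1-i}(F_0,\psi^S_f\Q)\longrightarrow H_i(\U^c)
\end{equation}
is bijective for $i<n$ and surjective for $i=n$. This leaves $H_n(\U^c)$ undetermined. For isolated singularities it is the only interesting module, and it is the one that depends on the position of the singular points.

Later, Liu and Maxim obtained identities and bounds for this module (\cite{LM1}, \cite{LM3}), and estimates for the supports of Alexander modules without transversality \cite{LM2}. Mixed Hodge structures on the torsion of general Alexander modules were constructed in \cite{EGHMW}. Exact formulas in terms of linear systems have been available in special cases. For plane curves there is the superabundance formula, which goes back to Zariski and is due to Libgober \cite{L1}, Esnault \cite{E} and Loeser--Vaqui\'e \cite{LV}. In higher dimension, multiplier ideals compute one extreme piece of the Hodge filtration (\cite{L2}, \cite{Bu}). More is known for nodes and for isolated singularities of weighted homogeneous type; see \cite[Chapter 6]{D}, \cite{K} and \cite{JS}.

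Our purpose is to replace the surjection in Liu's theorem by an exact formula, and to remove the hypothesis on $f$. We use the \emph{higher multiplier ideals} $\J_q(\alpha F_0)$ of Saito \cite{S2} and Schnell--Yang \cite{SY}. Their jumps, as $\alpha$ varies, are the graded pieces of the Hodge filtration on the nearby cycles of $f$.

For $\alpha\in\Q$, regard $R=\C[[s]]$ as a $\Gamma$-algebra by $t\mapsto\ee(\alpha+s)$, and write $\widehat M_\alpha=M\otimes_\Gamma R$ for a finitely generated $\Gamma$-module $M$. This completion records the rank of $M$ and the Jordan blocks of $t$ with eigenvalue $\ee(\alpha)$ on the torsion of $M$.

\medskip

Section 2 collects the results that we quote. In section 3 we construct, for every rational $\alpha\geq0$ and every integer $q\geq 0$, an ideal sheaf $\J^\alpha_q\subset\OO_\PP$ which extends $\J_q(\alpha F_0)$ across $H$. The construction is local on $\PP$, and $\widetilde f\cdot\J_q^\alpha\subset\J^\alpha_{q+1}(d)$. Set
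\[
e_q=qd+\lceil\alpha d\rceil-n-2,\qquad
A^\alpha_i=\bigoplus_{q\geq0}H^{n+1-i}\bigl(\PP,\J_q^\alpha(e_q)\bigr),
\]
and let $s$ act on $A_i^\alpha$ as multiplication by $\widetilde f$. The main result is proved in section 4.

\begin{thm}\label{t1}
Let $f$ be any non-constant polynomial and let $\alpha\geq0$ be rational. For every $0\leq i\leq n$, the graded $\C[s]$-module $A_i^\alpha$ is finitely generated, and there is an isomorphism of $R$-modules
\[
\widehat{H_i(\U^c)}_\alpha\;\cong\;A_i^\alpha\otimes_{\C[s]}R .
\]
\end{thm}

The eigenvalues of $t$ on the torsion of $H_i(\U^c)$ are roots of unity \cite{BLW}. Hence Theorem \ref{t1} determines $H_i(\U^c)$ up to isomorphism of $\Gamma$-modules, including its rank and the sizes of its Jordan blocks. The polynomial may be non-reduced, and its singularities and its behaviour at infinity are arbitrary.

In the same section we return to the map (\ref{liu}). The complex $\psi^S_f\Q$ has a natural extension $\overline\psi_f$ to $V$, with maps
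\[
\partial_i:H^{2n+1-i}(V,\overline\psi_f)\to H_i(\U^c)
\]
(see section 2.2). If $f$ is transversal at infinity, then $\overline\psi_f$ is the extension by zero and $\partial_i$ is (\ref{liu}). For $\alpha>0$, section 3 also provides ideals $\J_q^{\alpha-}\supset\J_q^\alpha$ extending $\J_q((\alpha-\varepsilon)F_0)$, where $0<\varepsilon\ll1$. Given an ideal sheaf $\J$, we write $\J[e]$ for $H^0(\PP,\J(e))$, viewed as a space of polynomials on $\CN$ of degree at most $e$.

\begin{thm}\label{t2}
Let $f$ be any non-constant polynomial. Then $\partial_i$ is bijective for $i<n$ and surjective for $i=n$. For every rational $\alpha>0$ we have $\widehat{(\ker\partial_n)}_\alpha\cong B^\alpha\otimes_{\C[s]}R$, where
\[
B^\alpha=\bigoplus_{q\geq0}\ \frac{\J_q^{\alpha-}[e_q]}{\J_q^{\alpha}[e_q]+\sum_{j=1}^{n+1}\frac{\partial f}{\partial x_j}\,\J_{q-1}^{\alpha-}[e_q-d+1]} .
\]
Here $\J_{-1}^{\alpha-}=0$, and $s$ acts as multiplication by $f$.
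\end{thm}

Theorem \ref{t2} contains Liu's theorem. Its first assertion follows from Artin's vanishing theorem, as in \cite{Ma}, \cite{Liu} and \cite{LM2}; the new part is the kernel.

\medskip

Section 5 treats the transversal case. There the formula needs only the ordinary higher multiplier ideals of $V$, and each summand is a graded piece of the Hodge filtration.

\begin{thm}\label{t3}
Let $f$ be transversal at infinity. Let $k\geq0$ be an integer, and write $k/d=q+\alpha$ with $q\in\Z$ and $0\leq\alpha<1$. Then for $0\leq i\leq n$,
\[
\Gr_F^{-q}H_i(\U^c,\C)_{\ee(k/d)}\;\cong\;H^{n+1-i}\bigl(\PP,\J_q(\alpha V)\otimes\OO(k-n-2)\bigr).
\]
Here $F$ is the Hodge filtration of \cite{DL}, and the subscript denotes an eigenspace of $t$.
\end{thm}

The case $q=0$ is the known formula with multiplier ideals. The vanishing theorems of \cite{SY} and \cite{DY1} concern twists in which a certain $\Q$-divisor is ample. Theorem \ref{t3} computes the cohomology in the limiting twist, where that divisor has degree zero.

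Section 6 contains examples and the application to isolated singularities. For a finite subscheme $Z\subset\PP$, its \emph{superabundance in degree $e$} is the dimension of the cokernel of $H^0(\PP,\OO(e))\to H^0(Z,\OO_Z(e))$.

\begin{cor}\label{c4}
Let $f$ be transversal at infinity, with $V$ having isolated singularities of any type. For $k/d=q+\alpha$ as above, let $\sigma_k$ be the superabundance in degree $k-n-2$ of the finite scheme $Z_k$ defined by $\J_q(\alpha V)$. Then the characteristic polynomial of $t$ on $H_n(\U^c)$ is
\[
\delta_n(t)=\prod_{k=0}^{(n+1)d-1}\bigl(t-\ee(k/d)\bigr)^{\sigma_k}.
\]
\end{cor}

\textbf{Note.} Several of our tools come from elsewhere. The construction in section 3 is modelled on the birational description of Hodge ideals by Musta\c t\u a and Popa \cite{MP}, and on the use of Koszul complexes over cotangent bundles in \cite{PoS}. Over $\CN$ it amounts to the birational formula of Davis and Yang \cite{DY1} combined with the resolution of Chen and Musta\c t\u a \cite{CM}. A duality theorem related to the one used there is proved for multivariate $V$-filtrations in \cite{DY2}. The approximation of Alexander modules by variations of MHS is used in \cite{BLW} and \cite{EGHMW}.

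\section{Preliminaries}

From now on $N=n+1$, and $\varepsilon$ denotes a sufficiently small positive rational number.

\subsection{Alexander modules and local systems}
Let $\LL$ be the direct image with proper supports of $\Q_{\U^c}$ on $\U$. It is a local system of free $\Gamma$-modules of rank one, and Poincar\'e duality on $\U^c$ gives
\begin{equation}\label{pd}
H_i(\U^c)\cong H_c^{2N-i}(\U,\LL).
\end{equation}
For fixed $\alpha$, put $R_m=R/(s^m)$ and $\LL_m=\LL\otimes_\Gamma R_m$.

Let $C$ be a complex with finitely generated cohomology over a principal ideal domain, and let $a$ be a prime element. There are exact sequences
\[
0\to H^j(C)/a^m\to H^j(\mathrm{Cone}(a^m))\to\ker\bigl(a^m\mid H^{j+1}(C)\bigr)\to0 .
\]
The transition maps on the right are multiplication by $a$, so any sufficiently long composite of them is zero. Therefore
\begin{equation}\label{lim}
\varprojlim_m H^j(\mathrm{Cone}(a^m))\ \text{ is the $a$-adic completion of }H^j(C).
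\end{equation}
For instance, $\widehat{H^j_c(\U,\LL)}_\alpha=\varprojlim H^j_c(\U,\LL_m)$.

\subsection{The Sabbah specialization complex}
Consider the inclusions $l:\U\to\CN$, $u:\U\to\PP\setminus V$ and $v:\PP\setminus V\to\PP$. One has $\psi^S_f\Q=(Rl_*\LL)|_{F_0}$, see \cite[section 2.4]{Liu}. This is the restriction to $F_0$ of
\[
\overline\psi_f=(Rv_*u_!\LL)|_V .
\]
The triangle $v_!u_!\LL\to Rv_*u_!\LL\to\overline\psi_f\overset{[1]}{\to}$ gives an exact sequence
\begin{equation}\label{les}
\cdots\to H^j_c(\U,\LL)\to H^j(\PP\setminus V,u_!\LL)\to H^j(V,\overline\psi_f)\to H_c^{j+1}(\U,\LL)\to\cdots
\end{equation}
We let $\partial_i$ be the connecting map for $j=2n+1-i$, composed with (\ref{pd}). If $f$ is transversal at infinity, then $Rv_*u_!\LL$ is the extension by zero of $Rl_*\LL$ (\cite{Liu}, proof of Lemma 3.1). In that case $\partial_i$ is the map (\ref{liu}).

\subsection{Higher multiplier ideals}
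Let $g$ be a nonzero regular function on a smooth variety $X$, with divisor $D$. The $\D_X[\sigma]$-module $\OO_X[1/g,\sigma]\,g^\sigma$ has the automorphism $\tau:h(\sigma)g^\sigma\mapsto h(\sigma+1)g^{\sigma+1}$. Its \emph{Kashiwara--Malgrange filtration} $(\KM^a)_{a\in\Q}$ is the unique exhaustive, decreasing, discrete, left continuous filtration by coherent $\D_X\langle\sigma,\tau\rangle$-modules such that $\tau\KM^a=\KM^{a+1}$ and $\sigma+a$ is nilpotent on $\KM^a/\KM^{>a}$. For $0<a\leq1$ these quotients are the summands of the nearby cycles of $g$, and the degree in $\sigma$ induces their Hodge filtration up to a shift.

\begin{definition}[\cite{S2}, \cite{SY}; see also \cite{DY1}]
For $a\geq0$, the ideal $\J_q(aD)$ consists of the functions $h$ for which $\KM^{>a}$ locally contains an element
\[
\bigl(hg^{-q}\sigma^q+\text{terms of lower degree in }\sigma\bigr)g^\sigma .
\]
\end{definition}

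It depends only on $D$, so it is defined for any effective divisor. For $q=0$ it is the usual multiplier ideal. If $D$ is reduced and $0\leq a<1$, it is trivial outside $\Sing D$.

\subsection{Logarithmic forms}
Fix a projective log resolution $\pi:Y\to\PP$ of $V\cup H$ which is an isomorphism over $\PP\setminus V$. Let $E=\sum E_r$ be the reduced preimage of $V\cup H$, and let $\nu_r\in\Z$ be the order of $f$ along $E_r$. The strict transform $\widetilde H$ is the only component of $E$ which does not lie over $V$.

For $\Delta\in\Q V+\Q H$, put
\[
\E^p(\Delta)=\Omega_Y^p(\log E)\bigl(-E-\lfloor\pi^*\Delta\rfloor\bigr),\qquad \Delta^\vee=-\Delta-\varepsilon(V+H).
\]
Then $\E^p(\Delta^\vee)=\Omega^p_Y(\log E)(\lfloor\pi^*\Delta\rfloor)$, so the wedge product is a perfect pairing
\begin{equation}\label{pair}
\E^p(\Delta)\otimes\E^{N-p}(\Delta^\vee)\to\omega_Y .
\end{equation}

We use the logarithmic Akizuki--Nakano theorem in the following form (\cite{AMPW}; see also \cite[\S6]{EV}). If $L$ is an ample $\Q$-divisor on $Y$ and $\lceil L\rceil-L$ is supported on $E$, then $H^j(Y,\Omega^p_Y(\log E)(-\lceil L\rceil))=0$ for $p+j<N$.

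\begin{lem}\label{van}
Let $p+j>N$.

{\rm (a)} If $\deg\Delta<0$, then $H^j(Y,\E^p(\Delta))=0$.

{\rm (b)} For every $\Delta$, we have $R^j\pi_*\E^p(\Delta)=0$.
\end{lem}

\begin{proof}
(a) There is an effective exceptional divisor $G$ such that $-G$ is $\pi$-ample (\cite{KM}, Lemma 2.62). Then $L=-\pi^*\Delta-\varepsilon G$ is ample and supported on $E$, and $-\lceil L\rceil=\lfloor\pi^*\Delta\rfloor$. Apply the theorem above, (\ref{pair}) and Serre duality.

(b) For $\ell\gg0$, the sheaf $R^j\pi_*\E^p(\Delta)\otimes\OO(\ell H)$ is globally generated, and its space of sections is $H^j(Y,\E^p(\Delta-\ell H))$. This is zero by (a).
\end{proof}

\subsection{Hodge theory}
Let $\iota:\U\to Y$ be the inclusion. An admissible variation of MHS on $\U$, with filtered connection $(\VV,\nabla,F)$, defines a mixed Hodge module $M$ (\cite{S1}, 3.27). Let $\VV^{\geq0}$ and $\VV^{>0}$ be the Deligne extensions of $\VV$ to $Y$ whose residues have eigenvalues in $[0,1)$ and $(0,1]$ respectively. They carry the filtrations induced by $\iota_*F$. We place de Rham complexes in degrees $0,\dots,N$, and quote three facts.

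\begin{itemize}
\item[(H1)] The natural maps from $\Omega^\bullet_Y(\log E)\otimes\VV^{\geq0}$ and $\Omega^\bullet_Y(\log E)\otimes\VV^{>0}$ to the de Rham complexes of $\iota_*M$ and $\iota_!M$, respectively, are filtered quasi-isomorphisms (\cite{S1}, 3.11).
\item[(H2)] Let $Z\subset Y$ be a smooth divisor with local equation $z$, and let $M'$ be a mixed Hodge module equal to its localization $M'[*Z]$. Index its Kashiwara--Malgrange filtration along $Z$ by the eigenvalues of $z\partial_z$. The natural maps from $\Omega^\bullet_Y(\log Z)\otimes\KM^{\geq0}M'$ and $\Omega^\bullet_Y(\log Z)\otimes\KM^{>0}M'$ to the de Rham complexes of $M'$ and of its dual localization $M'[!Z]$, respectively, are filtered quasi-isomorphisms (\cite{W}; compare \cite{S1}, 2.8).
\item[(H3)] For a mixed Hodge module on $Y$, the spectral sequence of the filtered de Rham complex degenerates at $E_1$, and it induces the Hodge filtration of a functorial MHS on hypercohomology (\cite{S1}, 2.14).
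\end{itemize}

Finally, Deligne's bigrading gives every MHS a functorial splitting $F^p=\bigoplus_{p'\geq p}I^{p'}$ of its Hodge filtration (\cite{PS}, section 3.1). All these statements pass to the eigenspaces of an automorphism of finite order.

\section{Higher Multiplier Ideals at Infinity}

In this section we construct the ideals $\J^\alpha_q$ and identify their restrictions to $\CN$.

\subsection{The construction}
The sheaf of vector fields on $\PP$ tangent to $H$ is
\begin{equation}\label{T}
\T=T_\PP(-\log H)=\bigoplus_{j=1}^N\OO(H)\,\frac{\partial}{\partial x_j},
\end{equation}
where $x_1,\dots,x_N$ are the coordinates on $\CN$. Let $\Sy=\Sym(\T)[s]$, graded with $\T$ and $s$ in degree one, and let $Z=\operatorname{Spec}_\PP\Sy$. This is a smooth variety of dimension $2N+1$. Its points are the triples $(x,\xi,s)$, where $\xi$ lies in the fibre of $\Omega^1_\PP(\log H)$ at $x$ and $s\in\C$.

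Let $\widetilde\pi:Y\times_\PP Z\to Z$ be the projection. On $Y\times_\PP Z$, the pull-back of $\Omega^1_Y(\log E)$ has the section
\[
\theta=\pi^*\xi-s\,\frac{df}{f}.
\]
Wedge product with $\theta$ defines a complex
\[
K(\Delta)=\bigl[\E^0(\Delta)\otimes\pi^*\Sy\to\cdots\to\E^N(\Delta)\otimes\pi^*\Sy\bigr],
\]
which we place in degrees $-N,\dots,0$. We may regard it as a Koszul complex on $Y\times_\PP Z$. On $Y$ it is the direct sum of complexes $K_q(\Delta)$, $q\geq0$, with terms $\E^p(\Delta)\otimes\pi^*\Sy_{q-N+p}$.

Over $\U$, the section $\theta$ is regular and cuts out the graph $\{\xi=s\,df/f\}\cong\U\times\C$. So $K(\Delta)|_\U$ is a resolution of $\omega_\U[s]$, on which a vector field $\zeta$ acts as $s\,\zeta(f)/f$.

\begin{lem}\label{dim}
The part of $\widetilde\pi(\{\theta=0\})$ which lies over $V\cup H$ has dimension at most $N$.
\end{lem}

\begin{proof}
We begin with a general fact. Let $\phi:\Sigma\to X$ be a morphism of smooth varieties, and let $\eta$ be a closed one-form on $\Sigma$. Then the image in $T^*X$ of
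\[
P=\{(y,\xi)\in\Sigma\times_XT^*X:\phi^*\xi=\eta_y\}
\]
has dimension at most $\dim X$. Indeed, on the smooth locus of each component of $P$, the Liouville form pulls back to the closed form $\eta$. So the symplectic form pulls back to zero, and by generic smoothness the image is isotropic.

Now let $\Sigma$ be a stratum of the normal crossing divisor $E$, and consider the zeros $(y,\xi,s)$ of $\theta$ with $y\in\Sigma$. Note that if a regular one-form vanishes at $y$ as a section of $\Omega^1_Y(\log E)$, then it vanishes on $T_y\Sigma$. Since $\pi^{-1}(H)$ is a union of components of $E$, there are two cases.

Suppose $\pi(\Sigma)\subset\CN$. If $E_r\supset\Sigma$, then $\nu_r>0$ and the residue of $\theta$ along $E_r$ is $-\nu_rs$. Hence $s=0$, and $\pi^*\xi$ vanishes on $T_y\Sigma$. The general fact, with $X=\CN$ and $\eta=0$, gives the bound $N$.

Suppose $\pi(\Sigma)\subset H$. It suffices to prove the bound $N-1$ for each fixed value of $s$. Take local algebraic coordinates $z_1,\dots,z_N$ on $\PP$ with $H=\{z_1=0\}$, and write
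\[
\xi=c\,\frac{dz_1}{z_1}+\xi',\qquad \xi'=\sum_{j\geq2}\xi_j\,dz_j .
\]
We view $\xi'$ as a covector on $H$. Let $h_r$ be the multiplicity of $E_r$ in $\pi^*H$. The vanishing of the residues of $\theta$ says that $ch_r=s\nu_r$ for all $E_r\supset\Sigma$. One of these $h_r$ is positive, so at most one value of $c$ is possible. For this value, the closed form $\eta=s\,df/f-c\,\pi^*(dz_1/z_1)$ is regular along $\Sigma$, and $\pi^*\xi'=\eta$ on $T_y\Sigma$. The general fact, with $X=H$, gives the bound $N-1$.
\end{proof}

\begin{prop}\label{sheaf}
The complex $R\pi_*K_q(\Delta)$ is a coherent sheaf $\omega_q(\Delta)$ placed in degree $0$. This sheaf has no nonzero local section supported on $V\cup H$.
\end{prop}

\begin{proof}
Let $C(\Delta)=R\widetilde\pi_*K(\Delta)$, a bounded complex with coherent cohomology on $Z$. Its direct image by the affine map $Z\to\PP$ is $\bigoplus_qR\pi_*K_q(\Delta)$. By Lemma \ref{van}(b) and the projection formula, $C(\Delta)$ has no cohomology in positive degrees. The Koszul complex is exact where $\theta\neq0$. Hence, by Lemma \ref{dim} and the description over $\U$, the support of $C(\Delta)$ has codimension at least $N$ in $Z$.

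Grothendieck duality for $\widetilde\pi$ and the pairing (\ref{pair}) give
\begin{equation}\label{dual}
C(\Delta)\cong R\mathcal{H}om_Z\bigl(C(\Delta^\vee),\omega_\PP\otimes\OO_Z\bigr)[N].
\end{equation}
The cohomology sheaves of $C(\Delta^\vee)$ lie in degrees $\leq0$ and have support of codimension at least $N$. Their sheaves $\mathcal{E}xt^j$ into a line bundle therefore vanish for $j<N$. It follows from (\ref{dual}) that $C(\Delta)$ has no cohomology in negative degrees. Thus $C(\Delta)$ is a sheaf, for every $\Delta$.

By (\ref{dual}) and biduality, the derived dual of this sheaf is concentrated in degree $N$. So $C(\Delta)$ is Cohen--Macaulay, and all its associated subvarieties have dimension $N+1$. By Lemma \ref{dim}, none of them lies over $V\cup H$.
\end{proof}

We have $\omega_q(\Delta)|_\U=\omega_\U s^q$. Dropping the factor $s^q$, we regard $\omega_q(\Delta)$ as a sheaf of rational $N$-forms. Multiplication by $s$ then becomes an inclusion $\omega_q(\Delta)\subset\omega_{q+1}(\Delta)$.

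Over an open set where $\pi$ is an isomorphism, $\omega_q(\Delta)$ is the image of the last term of $K_q(\Delta)$. There we have
\begin{equation}\label{snc}
\omega_q(\Delta)=\mathfrak a^q\cdot\omega_\PP(-\lfloor\Delta\rfloor),\qquad
\mathfrak a=\OO_\PP+\{\zeta(f)/f:\zeta\in\T\}\subset\OO_\PP(V).
\end{equation}
This holds outside a set of codimension two in $\PP$. Hence $\omega_q(\Delta)\subset\omega_\PP(qV-\lfloor\Delta\rfloor)$ everywhere.

\begin{definition}\label{def}
Put $\Delta_\alpha=\alpha\operatorname{div}(f)=\alpha V-\alpha dH$ and $\Delta_\alpha^-=\Delta_\alpha-\varepsilon V$. The ideals $\J_q^\alpha$, for $\alpha\geq0$, and $\J_q^{\alpha-}$, for $\alpha>0$, are defined by
\begin{align*}
\omega_q(\Delta_\alpha)&=\J_q^\alpha\otimes\omega_\PP(qV+\lceil\alpha d\rceil H),\\
\omega_q(\Delta^-_\alpha)&=\J_q^{\alpha-}\otimes\omega_\PP(qV+\lceil\alpha d\rceil H).
\end{align*}
\end{definition}

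The line bundle on the right is $\OO(e_q)$. Its global sections are the forms $h\,dx_1\wedge\dots\wedge dx_N/f^q$ with $\deg h\leq e_q$. In these terms, $s$ is multiplication by $f$, or by $\widetilde f$ in homogeneous notation. Since $K_0(\Delta)=\omega_Y(-\lfloor\pi^*\Delta\rfloor)$, the ideal $\J_0^\alpha$ is the multiplier ideal of $\alpha V+(\lceil\alpha d\rceil-\alpha d)H$.

\begin{remark}\label{indep}
The sheaves $\omega_q(\Delta)$ do not depend on $\pi$. It suffices to compare $\pi$ with a resolution $\pi'=\pi\circ\rho$ which dominates it; we mark its data with primes. The divisor $E+\lfloor\pi^*\Delta\rfloor-\pi^*\Delta$ has positive coefficients along all of $E$, so
\[
\rho^*(E+\lfloor\pi^*\Delta\rfloor)\geq E'+\lfloor\pi'^*\Delta\rfloor .
\]
Pull-back of forms therefore gives a map $C(\Delta)\to C'(\Delta)$. By (\ref{dual}), the corresponding map for $\Delta^\vee$ gives a map in the opposite direction. Both are the identity over $\U$, so the two sheaves of rational forms coincide.
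\end{remark}

\subsection{Comparison with nearby cycles}
The next statement is a form of the birational formula of \cite{DY1} and \cite{CM}. We give a direct proof.

\begin{prop}\label{aff}
For $a\geq0$ we have $\omega_q(aV)|_{\CN}=\J_q(aF_0)\,f^{-q}\omega_{\CN}$, where $F_0$ is taken with its multiplicities. Consequently $\J_q^\alpha$ and $\J_q^{\alpha-}$ restrict to $\J_q(\alpha F_0)$ and $\J_q((\alpha-\varepsilon)F_0)$.
\end{prop}

\begin{proof}
We work over $X=\CN$ and trivialize $\omega_X$. For $a\in\Q$, let $\widetilde K^a$ be the complex with $\E^p(aV)\otimes\pi^*\D_X[\sigma]$ in degree $p-N$, and with differential
\[
\eta\otimes P\longmapsto\Bigl(d\eta+\sigma\frac{df}{f}\wedge\eta\Bigr)\otimes P+\sum_j(\pi^*dx_j\wedge\eta)\otimes\partial_{x_j}P .
\]
It is a complex of right $\pi^{-1}\D_X[\sigma]$-modules. Filter $\D_X[\sigma]$ by order, giving $\sigma$ order one. Let $F_q\widetilde K^a$ consist of the elements of order at most $q-N+p$ in the term with $p$-forms. Then $\Gr^F_q\widetilde K^a=K_q(aV)$, with $s=-\sigma$.

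By Proposition \ref{sheaf} and induction on $q$, $\M^a=R\pi_*\widetilde K^a$ is a sheaf, and it has a filtration with graded pieces $\omega_q(aV)$. Their sum is coherent over $\Sy$, so $\M^a$ is coherent over $\D_X[\sigma]$. Over $\U$ it is $\OO_\U[\sigma]f^\sigma$, filtered by the degree in $\sigma$. Restriction to $\U$ is injective on the graded pieces. Hence $\M^a$ is a submodule of $\OO_X[1/f,\sigma]f^\sigma$, and $\omega_q(aV)$ consists of the coefficients of $\sigma^q$ in its elements of degree at most $q$.

It remains to show that $\M^a=\KM^{>a}$. The family $\M^a$ is decreasing, discrete and right continuous. It is exhaustive, because $f^{a}f^\sigma\in\M^a$ for every integer $a$. Multiplying forms by $f$ and replacing $\sigma$ by $\sigma+1$ is an isomorphism $\widetilde K^a\to\widetilde K^{a+1}$, so $\tau\M^a=\M^{a+1}$.

Finally, $\widetilde K^a$ is obtained from $\widetilde K^{a-\varepsilon}$ by twisting by $-E_r$ for each $r$ with $a\nu_r\in\Z$. Doing this one component at a time, we filter $\widetilde K^{a-\varepsilon}/\widetilde K^a$ with quotients of the form
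\[
\Omega_Y^\bullet(\log E)(-G)|_{E_r}\otimes\pi^*\D_X[\sigma],
\]
where $G$ is supported on $E$ and has multiplicity $a\nu_r$ along $E_r$. If $y$ is a local equation of $E_r$, then $y\partial_y$ defines a canonical section of $T_Y(-\log E)|_{E_r}$. By Cartan's formula, contraction with it is a homotopy between zero and multiplication by $\nu_r(a+\sigma)$. Since $\nu_r>0$, it follows that $\sigma+a$ is nilpotent on $\M^{a-\varepsilon}/\M^a$. The uniqueness of the Kashiwara--Malgrange filtration completes the proof.
\end{proof}

\section{Realizing Alexander Modules by Higher Multiplier Ideals}

This section contains the proofs of Theorems \ref{t1} and \ref{t2}. Both sides of Theorem \ref{t1} will be compared with the complex
\[
\overline K(\Delta)=K(\Delta)/\T K(\Delta)=\bigl[\E^0(\Delta)[s]\to\cdots\to\E^N(\Delta)[s]\bigr].
\]
Its differential is wedge product with $-s\,df/f$. Its graded piece $\overline K_q(\Delta)$ has terms $\E^p(\Delta)s^{q-N+p}$, for $p\geq N-q$. Since $Y$ is projective, each $\HH^j(Y,\overline K(\Delta))$ is finitely generated over $\C[s]$.

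The first comparison is the step where the geometry of projective space is used, through the splitting (\ref{T}).

\begin{lem}\label{key}
Suppose that $\deg\Delta\leq0$. Then the natural map
\[
H^j(\PP,\omega_q(\Delta))\to\HH^j(Y,\overline K_q(\Delta))
\]
is bijective for $j\geq1$. For $j=0$ there is an exact sequence
\[
H^0(\PP,\T\otimes\omega_{q-1}(\Delta))\to H^0(\PP,\omega_q(\Delta))\to\HH^0(Y,\overline K_q(\Delta))\to0 .
\]
\end{lem}

\begin{proof}
We omit $\Delta$ from the notation. Define complexes $K'$ and $K''$ by the exact sequences
\[
0\to K'\to K_q\to\overline K_q\to0,\qquad 0\to K''\to\pi^*\T\otimes K_{q-1}\to K'\to0 .
\]
By (\ref{T}), $\T=W\otimes\OO(H)$ for a vector space $W$. So $\Sy$ is the sum of the sheaves $\Sym^\ell W\otimes\OO(\ell H)s^b$, and the multiplication $\T\otimes\Sy\to\Sy$ is induced by the linear maps $W\otimes\Sym^{\ell-1}W\to\Sym^\ell W$. Hence the terms of $K'$ and $K''$ in degree $p-N$ are direct sums of sheaves $\E^p(\Delta-\ell H)$ with $\ell\geq1$.

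Lemma \ref{van}(a) now gives $\HH^j(Y,K')=\HH^j(Y,K'')=0$ for $j\geq1$. By Proposition \ref{sheaf}, $\HH^j(Y,K_q)=H^j(\PP,\omega_q)$, and likewise after tensoring with $\T$. The two long exact sequences give the result.
\end{proof}

The second comparison comes from Hodge theory.

\begin{lem}\label{hodge}
For all $j$ there are isomorphisms of $R$-modules
\begin{align*}
H_c^{N+j}(\U,\LL)\otimes_\Gamma R&\cong\HH^j(Y,\overline K(\Delta_\alpha))\otimes_{\C[s]}R,\\
H^{N+j}(\PP\setminus V,u_!\LL)\otimes_\Gamma R&\cong\HH^j(Y,\overline K(\Delta^-_\alpha))\otimes_{\C[s]}R .
\end{align*}
They commute with the natural maps from the first line to the second.
\end{lem}

\begin{proof}
Consider $\VV=\OO_\U\otimes R_m$ with the connection $\nabla=d-(\alpha+s)\,df/f$. Its flat sections are the multiples of $f^{\alpha+s}$, so its local system is $\LL_m$. Put
\[
F^{-a}\VV=\bigoplus_{b\leq a}\OO_\U s^b,\qquad W_{-2a}\VV=s^a\VV .
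\]
For $\alpha=0$ this is the pull-back by $f$ of the logarithm variation on $\C^*$, that is, of a symmetric power of the Kummer extension. It is an admissible variation of rational MHS. For general $\alpha$, tensor this variation with the direct image of the constant sheaf from a suitable finite cyclic cover of $\U$. Then $\VV$ is an eigenspace of the deck group. So section 2.5 applies, and we write $M$ for the corresponding summand of a mixed Hodge module.

For $\Delta=\Delta_\alpha$ or $\Delta_\alpha^-$, let $D_m(\Delta)=(\E^\bullet(\Delta)\otimes R_m,\nabla)$. Let $F^p$ be the sum of the terms $\E^a(\Delta)s^b$ with $a-b\geq p$.

\smallskip
\emph{Claim.} The hypercohomology of $D_m(\Delta_\alpha)$ is $H^*_c(\U,\LL_m)$, and that of $D_m(\Delta_\alpha^-)$ is $H^*(\PP\setminus V,u_!\LL_m)$. In both cases $F$ induces the Hodge filtration, and its spectral sequence degenerates at $E_1$.

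\smallskip
\emph{Proof of the claim.} For $\Delta_\alpha$, the residue of $\nabla$ along $E_r$ has the single eigenvalue $1+\lfloor\alpha\nu_r\rfloor-\alpha\nu_r\in(0,1]$. So (H1) and (H3) apply.

For $\Delta_\alpha^-$, the eigenvalue is $\lceil\alpha\nu_r\rceil-\alpha\nu_r\in[0,1)$ if $E_r\neq\widetilde H$, and it is unchanged along $\widetilde H$. Let $D^*=\Omega_Y^\bullet(\log E)\otimes\VV^{\geq0}$. If $\alpha d\notin\Z$, then $D_m(\Delta^-_\alpha)=D^*$ and $u_!\LL_m=Ru_*\LL_m$, so (H1) and (H3) apply again.

If $\alpha d\in\Z$, then $D_m(\Delta_\alpha^-)=D^*(-\widetilde H)$. Put $M'=\iota_*M$. By (H1) and (H2), the inclusion
\[
D^*\to\Omega_Y^\bullet(\log\widetilde H)\otimes\KM^{\geq0}M'
\]
is a filtered quasi-isomorphism. The associated graded complexes are $\OO_Y$-linear, so this remains true after twisting by $\OO(-\widetilde H)$. The filtration $\KM$ of $M'$ along $\widetilde H$ jumps only at integers. Hence $(\KM^{\geq0}M')(-\widetilde H)=\KM^{>0}M'$, compatibly with $F$. By (H2), $D_m(\Delta^-_\alpha)$ is then filtered quasi-isomorphic to the de Rham complex of $M'[!\widetilde H]$. As $E$ has normal crossings, extension by zero along $\widetilde H$ commutes with the direct image along the other components. So the hypercohomology is $H^*(\PP\setminus V,u_!\LL_m)$, and (H3) finishes the proof of the claim.

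\smallskip
The only part of $\nabla$ which survives on $\Gr_F$ is $-s\,df/f$. Thus $\Gr_F^{N-q}D_m(\Delta)[N]$ is the part of degree $q$ of $\overline K(\Delta)/s^m$. The claim and Deligne's splitting give isomorphisms
\begin{equation}\label{split}
\HH^{N+j}(Y,D_m(\Delta))=\bigoplus_qI^{N-q}\cong\HH^j\bigl(Y,\overline K(\Delta)/s^m\bigr),
\end{equation}
in which $I^{N-q}$ corresponds to the part of degree $q$.

Multiplication by $s$ is, up to a nonzero scalar, a morphism of MHS of type $(-1,-1)$. The reductions $R_{m+1}\to R_m$ and the maps $H_c^*(\U,\LL_m)\to H^*(\PP\setminus V,u_!\LL_m)$ induce morphisms of MHS as well. Since the splitting is functorial, (\ref{split}) commutes with all of these maps. Now pass to the inverse limit over $m$, using (\ref{lim}) on both sides.
\end{proof}

\medskip
\textbf{Proof of Theorem \ref{t1}.} Put $j=N-i$. Since $i\leq n$, we have $j\geq1$. The divisor $\Delta_\alpha$ has degree zero, so Definition \ref{def} and Lemma \ref{key} give an isomorphism of graded $\C[s]$-modules
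\[
A_i^\alpha=\bigoplus_qH^j(\PP,\omega_q(\Delta_\alpha))\cong\HH^j(Y,\overline K(\Delta_\alpha)).
\]
In particular, $A_i^\alpha$ is finitely generated. By Lemma \ref{hodge} and (\ref{pd}), its completion is $H_c^{2N-i}(\U,\LL)\otimes_\Gamma R=\widehat{H_i(\U^c)}_\alpha$. \qed

\medskip
\textbf{Proof of Theorem \ref{t2}.} The variety $\PP\setminus V$ is affine of dimension $N$, and $u_!\LL$ is a constructible sheaf. By Artin's theorem, $H^j(\PP\setminus V,u_!\LL)=0$ for $j>N$. The sequence (\ref{les}) now shows that $\partial_i$ is bijective for $i<n$, that $\partial_n$ is surjective, and that
\begin{equation}\label{ker}
\ker\partial_n\cong\coker\bigl(H_c^N(\U,\LL)\to H^N(\PP\setminus V,u_!\LL)\bigr).
\end{equation}
By Lemma \ref{hodge}, this cokernel has the same completion as
\[
\coker\bigl(\HH^0(Y,\overline K(\Delta_\alpha))\to\HH^0(Y,\overline K(\Delta^-_\alpha))\bigr).
\]
Lemma \ref{key} applies to both divisors. It identifies the part of degree $q$ of the last module with the quotient of $H^0(\omega_q(\Delta_\alpha^-))=\J_q^{\alpha-}[e_q]$ by the sum of $\J_q^\alpha[e_q]$ and the image of
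\[
H^0\bigl(\T\otimes\omega_{q-1}(\Delta_\alpha^-)\bigr)=\bigoplus_j\frac{\partial}{\partial x_j}\otimes\J^{\alpha-}_{q-1}[e_q-d+1].
\]
The field $\partial/\partial x_j$ sends $h\,dx/f^{q-1}$ to $h\,(\partial f/\partial x_j)\,dx/f^q$. So this quotient is the $q$-th summand of $B^\alpha$. \qed

\begin{remark}
Theorem \ref{t1} can be put in the same shape as Liu's theorem. For $0<\alpha\leq1$, let $\Psi_q=(\J_q^{\alpha-}/\J_q^\alpha)(e_q)$. This sheaf is supported on $V$. By Proposition \ref{aff}, its restriction to $F_0$ is a Hodge graded piece of the nearby cycles. Since $\deg\Delta_\alpha^-<0$, Lemma \ref{van}(a) and Proposition \ref{sheaf} show that $\J_q^{\alpha-}(e_q)$ has no higher cohomology. Therefore
\[
A_i^\alpha\cong\bigoplus_qH^{n-i}(V,\Psi_q)\quad(i<n),\qquad
A_n^\alpha\cong\bigoplus_q\coker\bigl(\J_q^{\alpha-}[e_q]\to H^0(V,\Psi_q)\bigr).
\]
In degree $n$, the relations are exactly the sections which come from polynomials of degree at most $e_q$.
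\end{remark}

\begin{remark}
Without transversality, (\ref{liu}) need not be surjective. For $f=x_1(x_1-1)$ on $\C^2$, the module $H_1(\U^c)$ has rank one, whereas the source of (\ref{liu}) is torsion.

With transversality, the kernel in degree $n$ is rarely zero. Let $\mu=\dim H_n(F_0)$. The target in (\ref{ker}) is $H_c^N(\CN,Rl_*\LL)\cong\Gamma^\mu$ (\cite{Liu}, (3.2)). Its reduction modulo $t-1$ embeds in $H_c^N(\CN,Rl_*\Q)$, and the map from $H^N_c(\U,\LL)$ to this group factors through $H_c^N(\CN,\Q)=0$. Hence $\ker\partial_n/(t-1)\ker\partial_n\cong\Q^\mu$. So Liu's surjection is bijective if and only if $\mu=0$.
\end{remark}

\section{Mixed Hodge Structures}

\subsection{General hyperplanes}
Let $\pi$ be a projective log resolution of $V$ which is an isomorphism over $\PP\setminus V$, and let $E'$ be the reduced preimage of $V$. Call a hyperplane $H$ \emph{general} if $E'+\pi^*H$ is a reduced divisor with simple normal crossings. By Bertini's theorem, a dense open set of hyperplanes is general. For such $H$ we can use $\pi$ in section 3, and $\widetilde H=\pi^*H$.

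\begin{lem}\label{gen}
If the hyperplane at infinity is general, then $\J_q^\alpha=\J_q(\alpha V)$ on all of $\PP$.
\end{lem}

\begin{proof}
Here $\lfloor\pi^*\Delta_\alpha\rfloor=\lfloor\alpha\pi^*V\rfloor-\lceil\alpha d\rceil\pi^*H$. So we must show that $\omega_q(\alpha V)=\J_q(\alpha V)\otimes\omega_\PP(qV)$. It suffices to do this on $X=\PP\setminus H'$, for every general hyperplane $H'=\{x'=0\}$. Put $g=\widetilde f/x'^d$ and $z=x_0/x'$, so that $f=gz^{-d}$.

Over $X$, consider the following complexes in degrees $-1$ and $0$:
\begin{align*}
Q&=\bigl[T_Y(-\log E)\to\pi^*\T\oplus\OO_Ys\bigr], & \zeta&\mapsto d\pi(\zeta)-s\,\zeta(f)/f,\\
Q'&=\bigl[T_Y(-\log E')\to\pi^*T_X\oplus\OO_Ys\bigr], & \zeta&\mapsto d\pi(\zeta)-s\,\zeta(g)/g.
\end{align*}
Since $\Omega_Y^{N-a}(\log E)(-E)=\omega_Y\otimes\bigwedge^aT_Y(-\log E)$, we have
\[
K_q(\alpha V)\cong\omega_Y(-\lfloor\alpha\pi^*V\rfloor)\otimes\Sym^qQ .
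\]
The same expression with $Q'$ is the complex of section 3 for the polynomial $g$ on the affine space $X$. By Proposition \ref{aff}, its direct image is $\J_q(\alpha V)\otimes\omega_X(qV)$.

Define a map $Q\to Q'$ as follows. In degree $-1$ it is the inclusion. In degree $0$ it fixes $s$ and sends $\zeta\in\T$ to $\zeta-s\,\zeta(z^d)/z^d$. This is an injective map of complexes, because $g=fz^d$. Its cokernel is the map from the normal bundle of $\widetilde H$ to the pull-back of the normal bundle of $H$. That map is bijective, since $\pi^*H=\widetilde H$.

Thus $Q\to Q'$ is a quasi-isomorphism of bounded complexes of vector bundles. It is locally a homotopy equivalence, so it induces a quasi-isomorphism on $\Sym^q$. The resulting isomorphism of direct images is the identity over $\U\cap X$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Let $\U_d$ be the $d$-fold cyclic cover of $\U$. It is the open subset $\{x_0\neq0\}$ of the Milnor fibre $F_{\widetilde f}=\{\widetilde f=1\}$. Let $i\leq n$. We use two known facts about polynomials transversal at infinity.
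\begin{itemize}
\item The module $H_i(\U^c)$ is annihilated by $t^d-1$, and its natural map to $H_i(\U_d)$ is an embedding of MHS (\cite{Ma}; \cite{DL}, Theorem 1.5).
\item The composite $H_i(\U^c)\to H_i(\U_d)\to H_i(F_{\widetilde f})$ is an isomorphism of $\Gamma$-modules (\cite{Liu}, Corollary 6.5), and hence of MHS.
\end{itemize}
By the second fact, the left side of the formula in Theorem \ref{t3} is the same for all transversal hyperplanes. The right side does not involve $H$. So we may assume that $H$ is also general.

By Lemma \ref{gen}, and since $e_q=k-n-2$, the right side is now the part of degree $q$ of $A_i^\alpha$. Put $\lambda=\ee(\alpha)=\ee(k/d)$. By the first fact, $\widehat{H_i(\U^c)}_\alpha=H_i(\U^c,\C)_\lambda$. This space is finite dimensional, so Theorem \ref{t1} identifies it with $A_i^\alpha$. Its embedding in
\[
H_i(\U_d,\C)_\lambda=H_c^{2N-i}(\U,\LL_1)(N)
\]
is the projection of the inverse limit in Lemma \ref{hodge} to the term $m=1$. By (\ref{split}), and taking the Tate twist into account, this embedding sends the part of degree $q$ into the summand $I^{-q}$ of Deligne's splitting. Hence the induced Hodge filtration $F^{-q}$ on $A_i^\alpha$ is the sum of the parts of degree at most $q$. Therefore $\Gr_F^{-q}$ is the part of degree $q$. \qed

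\section{Superabundance}

\subsection{Proof of Corollary \ref{c4}}
The scheme $Z_k$ is supported on $\Sing V$, so it is finite. Since $N\geq2$, line bundles on $\PP$ have no $H^1$. Hence
\[
\sigma_k=\dim H^1\bigl(\PP,\J_q(\alpha V)\otimes\OO(k-n-2)\bigr).
\]
By Theorem \ref{t3}, this is the dimension of $\Gr_F^{-q}H_n(\U^c,\C)_{\ee(k/d)}$. The space $H_n(\U^c)$ is a mixed Hodge substructure of $H_n(\U_d)$, so only the values $0\leq q\leq n$ occur. All eigenvalues of $t$ are $d$-th roots of unity, and the formula follows. \qed

\medskip
There is a version without transversality. It applies, in particular, to every reduced plane curve.

\begin{cor}
Suppose that $f$ is reduced and that $\Sigma=\Sing V\cup\Sing(V\cap H)$ is finite, where $V\cap H$ has its scheme structure. For $0\leq\alpha<1$, the sheaf $\OO_\PP/\J_q^\alpha$ is supported on $\Sigma$, and $\widehat{H_n(\U^c)}_\alpha$ is the completion of
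\[
\bigoplus_{q\geq0}\coker\Bigl(H^0(\PP,\OO(e_q))\to H^0\bigl(\PP,(\OO_\PP/\J_q^\alpha)(e_q)\bigr)\Bigr),
\]
with $s$ acting as multiplication by $\widetilde f$.
\end{cor}

\begin{proof}
Outside $\Sigma$, the divisor $V$ is smooth and transversal to $H$. By Remark \ref{indep}, we may take $\pi$ to be an isomorphism there. On this open set $\mathfrak a=\OO(V)$ in (\ref{snc}), so $\J_q^\alpha$ is trivial. Now apply Theorem \ref{t1} with $i=n$.
\end{proof}

\subsection{Examples}
The Alexander modules in these examples are known. They illustrate the three ingredients of the formula: the ideals with $q>0$, the conditions at infinity, and multiple components.

\begin{example}
Let $\widetilde f=g_3^2+g_2^3$, where $g_2$ and $g_3$ are general ternary forms of degrees $2$ and $3$. This is Zariski's sextic with six cusps on a conic. At a cusp $D=\{y_1^2+y_2^3=0\}$ one has $\J_0(\frac56D)=(y_1,y_2)$ and $\J_1(\frac16D)=(y_1,y_2^2)$, see \cite{S2}. Therefore
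\[
Z_5=\{g_3=g_2=0\},\qquad Z_7=\{g_3=g_2^2=0\}.
\]
A plane complete intersection of type $(a,b)$ has superabundance one in degree $a+b-3$. So $\sigma_5=\sigma_7=1$, which gives the factor $t^2-t+1$. The classical formula finds one of its roots and gets the other by complex conjugation. In higher dimension, conjugation does not reach the intermediate Hodge pieces.
\end{example}

\begin{example}
Let $f=x_1^2+x_2^3$ on $\C^2$. The line $H$ is an inflectional tangent of $V$, so $f$ is not transversal at infinity. For $\alpha=5/6$ we have $e_0=0$, and $\J_0^\alpha$ is the multiplier ideal of $\frac56V+\frac12H$. It defines two reduced points, the cusp and the point at infinity. Hence $h^1(\J_0^\alpha)=1$, which accounts for the root $\ee(5/6)$ of the Alexander polynomial of the trefoil. The cusp alone would have superabundance zero.
\end{example}

\begin{example}
Let $f=x_1^ax_2^b$ on $\C^2$, with $a,b\geq1$. We can take $\pi$ to be the identity. Let $\mathfrak m$ be the ideal of the origin, and put $c=\deg(\Delta_\alpha-\lfloor\Delta_\alpha\rfloor)\in\{0,1,2\}$. By (\ref{snc}),
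\[
\J_q^\alpha(e_q)\cong\mathfrak m^q(2q-3+c).
\]
Its $H^1$ is nonzero only when $q=1$ and $c=0$, and then it has dimension one. The condition $c=0$ means that $\alpha\gcd(a,b)\in\Z$. Theorem \ref{t1} gives $H_1(\U^c)\cong\Gamma/(t^{\gcd(a,b)}-1)$. This agrees with the fact that $\U^c$ has the homotopy type of $\gcd(a,b)$ disjoint circles.
\end{example}

\begin{thebibliography}{EGHMW}

\bibitem[AMPW]{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, arXiv:1806.01137.

\bibitem[Bu]{Bu} N. Budur, \emph{Unitary local systems, multiplier ideals, and polytopal periodicity of Hodge numbers}, Adv. Math. 221 (2009).

\bibitem[BLW]{BLW} N. Budur, Y. Liu, B. Wang, \emph{The monodromy theorem for compact K\"ahler manifolds and smooth quasi-projective varieties}, Math. Ann. 371 (2018).

\bibitem[CM]{CM} Q. Chen, M. Musta\c t\u a, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

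\bibitem[DY1]{DY1} D. Davis, R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.

\bibitem[DY2]{DY2} D. Davis, R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[D]{D} A. Dimca, \emph{Singularities and topology of hypersurfaces}, Springer, 1992.

\bibitem[DL]{DL} A. Dimca, A. Libgober, \emph{Regular functions transversal at infinity}, Tohoku Math. J. 58 (2006).

\bibitem[EGHMW]{EGHMW} E. Elduque, C. Geske, M. Herrad\'on Cueto, L. Maxim, B. Wang, \emph{Mixed Hodge structures on Alexander modules}, Mem. Amer. Math. Soc. (2024); arXiv:2002.01589.

\bibitem[E]{E} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. 68 (1982).

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

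\bibitem[JS]{JS} S.-J. Jung, M. Saito, \emph{Defect of projective hypersurfaces with isolated singularities}, arXiv:2512.23522.

\bibitem[K]{K} R. Kloosterman, \emph{Deformations of hypersurfaces with non-constant Alexander polynomial}, arXiv:2107.10604.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[L1]{L1} A. Libgober, \emph{Alexander invariants of plane algebraic curves}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem[L2]{L2} A. Libgober, \emph{Position of singularities of hypersurfaces and the topology of their complements}, J. Math. Sci. 82 (1996).

\bibitem[Liu]{Liu} Y. Liu, \emph{Nearby cycles and Alexander modules of hypersurface complements}, Adv. Math. 291 (2016). We follow the numbering of arXiv:1405.2343.

\bibitem[LM1]{LM1} Y. Liu, L. Maxim, \emph{Reidemeister torsion, peripheral complex, and Alexander polynomials of hypersurface complements}, arXiv:1405.2348.

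\bibitem[LM2]{LM2} Y. Liu, L. Maxim, \emph{Characteristic varieties of hypersurface complements}, arXiv:1411.7360.

\bibitem[LM3]{LM3} Y. Liu, L. Maxim, \emph{Spectral pairs, Alexander modules, and boundary manifolds}, arXiv:1607.05521.

\bibitem[LV]{LV} F. Loeser, M. Vaqui\'e, \emph{Le polyn\^ome d'Alexander d'une courbe plane projective}, Topology 29 (1990).

\bibitem[Ma]{Ma} L. Maxim, \emph{Intersection homology and Alexander modules of hypersurface complements}, Comment. Math. Helv. 81 (2006), 123--155.

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019).

\bibitem[PS]{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[PoS]{PoS} M. Popa, C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma 1 (2013).

\bibitem[S1]{S1} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

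\bibitem[S2]{S2} M. Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY]{SY} C. Schnell, R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[W]{W} C. Wei, \emph{Logarithmic comparison with smooth boundary divisor in mixed Hodge modules}, Michigan Math. J. 69 (2020); arXiv:1710.07407.

\end{thebibliography}

\end{document}
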